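# A short *a posteriori* error analysis of an unfitted HDG method for semi-linear elliptic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of reliability and local efficiency for the residual estimator of Sánchez, Sánchez-Vizuet and Solano for an unfitted hybridizable discontinuous Galerkin (HDG) method. Reliability follows from one energy identity on the curved domain, provided the Lipschitz constant of the source lies below the first Dirichlet eigenvalue. The original statement needs a correction: three examples show that it is false as printed. We prove it with additional computable terms, and recover the printed inequalities under the conditions that the original argument uses implicitly.

## 1. Introduction

In this paper we revisit the *a posteriori* analysis of an HDG method for the problem

$$-\nabla\cdot(\kappa\nabla u)=\mathcal F(u)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma:=\partial\Omega. \tag{1.1}$$

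Here $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded Lipschitz domain, $g\in H^{1/2}(\Gamma)$ and $0<\underline\kappa\le\kappa\le\overline\kappa$. The source is $\mathcal F(v)(\boldsymbol x)=F(\boldsymbol x,v(\boldsymbol x))$, where $F(\cdot,0)\in L^2(\Omega)$ and $F$ is $L$-Lipschitz in its second argument. We write $\boldsymbol q:=-\kappa\nabla u$ for the flux and $\lambda_1$ for the first Dirichlet eigenvalue of $-\nabla\cdot(\kappa\nabla\,\cdot)$ on $\Omega$.

The technique of Cockburn and Solano [3] meshes only a polyhedral subdomain $\Omega_h$, and carries $g$ to its boundary by integrating the discrete flux along short segments. Motivated by plasma equilibria, Sánchez, Sánchez-Vizuet and Solano [8] analyzed it for (1.1), adapting an estimator of Cockburn and Zhang [4]. They single out the reliability and local efficiency of that estimator [8, Theorems 3 and 4] as their main contribution. We know of no other proof of this result.

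Their reliability proof bounds the errors in the flux, the scalar and the boundary data in terms of each other, and closes this system with three smallness conditions. It uses Clément and Oswald interpolants and an $H(\mathrm{div})$ extension. We instead estimate a single function in $H^1_0(\Omega)$, which controls all three errors. This takes one identity, one averaging operator and the condition $L<\lambda_1$. No result of [8] is used.

**The statement in [8] cannot be proved as printed.** Its estimator never evaluates the source outside $\Omega_h$, and can vanish while the error does not. Its lower bound overlooks the variation of $\kappa$ and the source terms in the post processing. Appendix B gives a counterexample for each of these three points. We keep the scheme, the estimator and the error norm, and add terms that account for these effects.

The ingredients are classical. Estimating on the true domain, with terms for the unmeshed region, goes back to Dörfler and Rumpf [5]. Closest to our reliability argument is that of Burman, He and Larson [2] for linear cut finite elements, which uses an arbitrary lifting of the boundary mismatch and a local Poincaré inequality near $\Gamma$. The averaging estimate is that of Karakashian and Pascal [7], and its use in place of Clément interpolation follows Ern and Guermond [6]. In the lower bound, the jumps are split as in [4], the approximation of gradients is in the spirit of Veeser [9], and the bubble functions are Verfürth's [10].

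## 2. The discrete scheme

### 2.1 Basic notation

**The computational domain.** Let $\mathcal T_h$ be a conforming, shape-regular simplicial mesh of $\Omega_h\subset\Omega$. Its interior and boundary faces form the sets $\mathcal E_h^\circ$ and $\mathcal E_h^\partial$. Diameters are denoted by $h_T$ and $h_e$, and $h:=\max h_T\le1$. We set $\Gamma_h:=\partial\Omega_h$ and $\varphi:=u|_{\Gamma_h}$.

**The extended domain.** We work in the geometric setting of [8]. Let $e\in\mathcal E_h^\partial$ be a face of the element $T^e$, with outward normal $\boldsymbol n$. Each $\boldsymbol x\in e$ is joined to a point $\overline{\boldsymbol x}=\boldsymbol x+l(\boldsymbol x)\boldsymbol n\in\Gamma$, where $l$ is continuous on $\overline e$ and $0\le l\le Rh_e$. The constant $R$ need not be small. The open patches

$$T^e_{ext}:=\{\boldsymbol x+s\boldsymbol n:\ \boldsymbol x\in e,\ 0<s<l(\boldsymbol x)\}$$

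are disjoint subsets of the gap $\Omega_h^c:=\Omega\setminus\overline{\Omega_h}$ and fill it up to a null set. The lateral boundary of a patch inside $\Omega$ is

$$S_e:=\Omega\cap\{\boldsymbol x+s\boldsymbol n:\ \boldsymbol x\in\partial e,\ 0<s<l(\boldsymbol x)\}.$$

Discrete fluxes are extended from $T^e$ to $T^e_{ext}$ as polynomials.

**Spaces and norms.** Let $k\ge1$, as is also needed in [8, Lemmas 1 and 7]. The spaces $\boldsymbol V_h$, $W_h$ and $M_h$ consist of discontinuous piecewise polynomials of degree $k$: vector-valued on elements, scalar on elements, and scalar on faces, respectively. The analogue of $W_h$ of degree $k+1$ is $W_h^*$. The $L^2$ projections onto $\boldsymbol V_h$, $W_h$ and the piecewise constants are $P_V$, $P_W$ and $P_0$.

Derivatives of discrete functions are taken piecewise. For a scalar, $[\![z]\!]:=z^+-z^-$. For a vector, $[\![\boldsymbol v]\!]$ is the sum of the outward normal components from the adjacent elements or patches.

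We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on $d$, $k$, $\underline\kappa$, $\overline\kappa$, the shape regularity and an upper bound for $R$. In the reliability estimates, $C$ may also depend on $L$ and $\lambda_1$. With

$$\|z\|_{*,T}^2:=h_T^{-2}\|z\|_T^2+\|\nabla z\|_T^2,\qquad \|z\|_*^2:=\sum_{T\in\mathcal T_h}\|z\|_{*,T}^2,$$

the trace and Poincaré inequalities read

$$h_T^{-1/2}\|z\|_{\partial T}\lesssim\|z\|_{*,T},\qquad \|z-P_0z\|_{*,T}\lesssim\|\nabla z\|_T\qquad\forall z\in H^1(T). \tag{2.1}$$

### 2.2 The HDG method

Given a stabilization function $\tau>0$, let $(\boldsymbol q_h,u_h,\widehat u_h)\in\boldsymbol V_h\times W_h\times M_h$ be any solution of

$$(\kappa^{-1}\boldsymbol q_h,\boldsymbol v)_{\mathcal T_h}-(u_h,\nabla\cdot\boldsymbol v)_{\mathcal T_h}+\langle\widehat u_h,\boldsymbol v\cdot\boldsymbol n\rangle_{\partial\mathcal T_h}=0, \tag{2.2a}$$

$$-(\boldsymbol q_h,\nabla w)_{\mathcal T_h}+\langle\widehat{\boldsymbol q}_h\cdot\boldsymbol n,w\rangle_{\partial\mathcal T_h}=(\mathcal F(u_h),w)_{\mathcal T_h}, \tag{2.2b}$$

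$$\langle\widehat u_h-\varphi_h,\mu\rangle_{\Gamma_h}=0,\qquad \langle\widehat{\boldsymbol q}_h\cdot\boldsymbol n,\mu\rangle_{\partial\mathcal T_h\setminus\Gamma_h}=0, \tag{2.2c}$$

for all $(\boldsymbol v,w,\mu)\in\boldsymbol V_h\times W_h\times M_h$. The numerical flux and the transferred boundary data are

$$\widehat{\boldsymbol q}_h\cdot\boldsymbol n:=\boldsymbol q_h\cdot\boldsymbol n+\tau(u_h-\widehat u_h),\qquad \varphi_h(\boldsymbol x):=g(\overline{\boldsymbol x})+\int_0^{l(\boldsymbol x)}(\kappa^{-1}\boldsymbol q_h)(\boldsymbol x+s\boldsymbol n)\cdot\boldsymbol n\,ds.$$

### 2.3 Local post processing

As in [8], $u_h^*\in W_h^*$ satisfies $P_0u_h^*=P_0u_h$ and, on each element,

$$(\kappa\nabla u_h^*+\boldsymbol q_h,\nabla w)_T=(\mathcal F(u_h)-\mathcal F(u_h^*),w)_T\qquad\forall w\in\mathbb P_{k+1}(T). \tag{2.3}$$

Solvability of this system is discussed in Remark 2.

## 3. A posteriori error analysis

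**The estimator.** Set $r:=P_W\mathcal F(u_h^*)-\nabla\cdot\boldsymbol q_h$ and $\boldsymbol\rho:=\kappa^{1/2}\nabla u_h^*+\kappa^{-1/2}\boldsymbol q_h$. The indicators, oscillation and error of [8] are

$$\eta_T^2:=h_T^2\|r\|_T^2+\|\boldsymbol\rho\|_T^2+\sum_{e\in\mathcal E_h^\circ,\,e\subset\partial T}\Big(h_e\|[\![\boldsymbol q_h]\!]\|_e^2+h_e^{-1}\|[\![u_h^*]\!]\|_e^2\Big)+\sum_{e\in\mathcal E_h^\partial,\,e\subset\partial T}h_e^{-1}\|\varphi_h-u_h^*\|_e^2,$$

$$\mathrm{osc}_T:=h_T\|\mathcal F(u_h^*)-P_W\mathcal F(u_h^*)\|_T,$$

$$\mathrm e_h^2:=\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_{\Omega_h}^2+\|u-u_h^*\|_{\Omega_h}^2+\|h_e^{-1/2}(\varphi-\varphi_h)\|_{\Gamma_h}^2.$$

We put $\eta^2:=\sum_T\eta_T^2$ and $\mathrm{osc}^2:=\sum_T\mathrm{osc}_T^2$.

**The additional terms.** To measure the residual in the gap, we use any function in

$$X_g:=\{\widetilde u\in H^1(\Omega):\ \widetilde u|_\Gamma=g,\ \widetilde u|_{\Omega_h}\in W_h^*\}.$$

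It is assumed throughout [8, Section 5] that

$$\varphi\text{ is the trace of a function in }W_h^*\cap H^1(\Omega_h). \tag{P}$$

This says that some member of $X_g$ equals $u$ in the gap. We only need $X_g$ to be nonempty. Define

$$\gamma_1(\widetilde u):=\|\kappa^{1/2}\nabla\widetilde u+\kappa^{-1/2}\boldsymbol q_h\|_{\Omega_h^c},$$

$$\gamma_2(\widetilde u)^2:=\sum_{e\in\mathcal E_h^\partial}\Big(h_e^2\|\mathcal F(\widetilde u)-\nabla\cdot\boldsymbol q_h\|_{T^e_{ext}}^2+h_e\|[\![\boldsymbol q_h]\!]\|_{S_e}^2\Big).$$

These are the residuals already present in $\eta$, now evaluated in the gap. They do not involve $u$. For the lower bound we need

$$\theta_T:=\|\kappa^{-1}\boldsymbol q_h-P_V(\kappa^{-1}\boldsymbol q_h)\|_T+h_T\|\mathcal F(u_h)-\mathcal F(u_h^*)\|_T.$$

The first term vanishes if $\kappa$ is constant on $T$. The second vanishes if $\mathcal F$ does not depend on $u$, and is always bounded by the higher order quantity $Lh_T(\|u-u_h\|_T+\|u-u_h^*\|_T)$.

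We state the results first and prove them afterwards.

**Theorem 1 (Reliability).** *If $L<\lambda_1$, then for every $\widetilde u\in X_g$,*

$$\mathrm e_h+\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_{\Omega_h^c}\lesssim\eta+\mathrm{osc}+\gamma_1(\widetilde u)+\gamma_2(\widetilde u).$$

*If $\widetilde u=u$ in $\Omega_h^c$, the term $\gamma_2$ can be omitted.*

**Corollary 1.** *Assume $L<\lambda_1$, (P), and*

$$\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_{\Omega_h^c}\le K\Big(\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_{\Omega_h}+\|h_T\nabla\cdot(\boldsymbol q-\boldsymbol q_h)\|_{\Omega_h}\Big) \tag{3.1}$$

*with $K$ small enough. Then $\mathrm e_h\lesssim\eta+\mathrm{osc}$.*

This is the conclusion of [8, Theorem 3]. There, (3.1) is asserted in the proof of Lemma 10, and the hypothesis on the distance between the boundaries makes $K$ small. That derivation identifies $\boldsymbol q$ in the gap with an extension of $\boldsymbol q|_{\Omega_h}$. The two differ in general, and Example 1 shows that (3.1) cannot be dropped from the corollary.

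**Theorem 2 (Local efficiency).** *Assume $Lh\le1$, and set*

$$E_T:=\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_T+\theta_T,\qquad D_T:=\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_T+\|u-u_h^*\|_T+\mathrm{osc}_T.$$

*For every element $T$,*

$$\|\boldsymbol\rho\|_T\lesssim E_T,\qquad h_T\|r\|_T\lesssim D_T.$$

*For every interior face $e$ shared by $T^+$ and $T^-$,*

$$h_e^{-1/2}\|[\![u_h^*]\!]\|_e\lesssim E_{T^+}+E_{T^-},\qquad h_e^{1/2}\|[\![\boldsymbol q_h]\!]\|_e\lesssim D_{T^+}+D_{T^-}.$$

*For every boundary face $e$,*

$$h_e^{-1/2}\|\varphi_h-u_h^*\|_e\lesssim E_{T^e}+h_e^{-1/2}\|\varphi-\varphi_h\|_e.$$

These five estimates cover every term of $\eta_T$. Wherever $\theta_T=0$, they give those of [8, Theorem 4].

The geometry enters through the following lemma. The other tools are standard and are collected in Appendix A.

**Lemma 1.** *Let $\widetilde u\in H^1(\Omega)$ have trace $g$, and let $v\in H^1_0(\Omega)$. Then*

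$$\|h_e^{-1/2}(\varphi_h-\widetilde u)\|_{\Gamma_h}\lesssim\gamma_1(\widetilde u), \tag{3.2}$$

$$h_e^{-1}\|v\|_{T^e_{ext}}+h_e^{-1/2}\|v\|_{e\cup S_e}\lesssim\|\nabla v\|_{T^e_{ext}}\qquad\forall e\in\mathcal E_h^\partial. \tag{3.3}$$

*Proof.* For almost every $\boldsymbol x\in e$, integration along the path gives

$$(\varphi_h-\widetilde u)(\boldsymbol x)=\int_0^{l(\boldsymbol x)}(\nabla\widetilde u+\kappa^{-1}\boldsymbol q_h)(\boldsymbol x+s\boldsymbol n)\cdot\boldsymbol n\,ds.$$

Square this, apply the Cauchy–Schwarz inequality with $l\le Rh_e$, integrate over $e$ and sum. The result is (3.2).

For (3.3), by density we may take $v\in C_c^\infty(\Omega)$. The extension of $v|_{T^e_{ext}}$ by zero to the right prism over $e$ of height $(R+1)h_e$ is smooth and vanishes on the top face. The scaled Friedrichs and trace inequalities on this prism give (3.3). ∎

### Proof of Theorem 1

**A conforming approximation.** Let $\mathcal A$ be the averaging operator of Lemma A1, of degree $k+1$. Replace $\widetilde u$ by $\widetilde u+\mathcal A(u_h^*-\widetilde u)\in X_g$. This changes nothing in the gap or on $\Gamma_h$, and it applies $I-\mathcal A$ to $u_h^*-\widetilde u$. By Lemma A1 and (3.2), the new function satisfies

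$$\|u_h^*-\widetilde u\|_*\lesssim\eta+\|h_e^{-1/2}(\varphi_h-\widetilde u)\|_{\Gamma_h}\lesssim\eta+\gamma_1.$$

Since $\|\boldsymbol\rho\|_{\Omega_h}\le\eta$, it follows that

$$\|u_h^*-\widetilde u\|_{\Omega_h}+\|\kappa^{1/2}\nabla\widetilde u+\kappa^{-1/2}\boldsymbol q_h\|_\Omega\lesssim\eta+\gamma_1. \tag{3.4}$$

**The energy identity.** Put $f:=\mathcal F(u_h^*)$ in $\Omega_h$ and $f:=\mathcal F(\widetilde u)$ in $\Omega_h^c$, and define

$$\mathcal R(y):=(f,y)_\Omega+(\boldsymbol q_h,\nabla y)_\Omega.$$

Testing (1.1) with $v:=u-\widetilde u\in H^1_0(\Omega)$ gives

$$\|\kappa^{1/2}\nabla v\|_\Omega^2=(\mathcal F(u)-f,v)_\Omega+\mathcal R(v)-(\kappa\nabla\widetilde u+\boldsymbol q_h,\nabla v)_\Omega. \tag{3.5}$$

**Bound for $\mathcal R(v)$.** Let $v_h:=\mathcal A(P_0v)$, now with degree one. On interior faces, $[\![P_0v]\!]=[\![P_0v-v]\!]$. Hence Lemma A1, (2.1) and (3.3) yield

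$$\|v-v_h\|_*\lesssim\|\nabla v\|_{\Omega_h}+\|h_e^{-1/2}v\|_{\Gamma_h}\lesssim\|\nabla v\|_\Omega. \tag{3.6}$$

The function $v_h$ is continuous and vanishes on $\Gamma_h$ and in the gap. Thus (2.2b) and (2.2c) give $(\mathcal F(u_h),v_h)_{\mathcal T_h}+(\boldsymbol q_h,\nabla v_h)_{\mathcal T_h}=0$. With (2.3) and (3.6), we obtain

$$\mathcal R(v_h)=-(\kappa\nabla u_h^*+\boldsymbol q_h,\nabla v_h)_{\mathcal T_h}\lesssim\eta\,\|\nabla v\|_\Omega. \tag{3.7}$$

For $y:=v-v_h$ we integrate by parts on elements and patches. As $\boldsymbol q_h$ has no jump across $\Gamma_h$,

$$\mathcal R(y)=(f-\nabla\cdot\boldsymbol q_h,y)_\Omega+\sum_{e\in\mathcal E_h^\circ}\langle[\![\boldsymbol q_h]\!],y\rangle_e+\langle[\![\boldsymbol q_h]\!],y\rangle_{\bigcup_eS_e}.$$

In $\Omega_h$ we bound $y$ by (2.1) and (3.6). In the gap, where $y=v$, we use (3.3). Adding (3.7),

$$\mathcal R(v)\lesssim(\eta+\mathrm{osc})\|\nabla v\|_\Omega+\gamma_2\|\nabla v\|_{\Omega_h^c}. \tag{3.8}$$

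**Wrap-up.** We have

$$\|\mathcal F(u)-f\|_\Omega\le L\|v\|_\Omega+L\|\widetilde u-u_h^*\|_{\Omega_h},\qquad \lambda_1\|v\|_\Omega^2\le\|\kappa^{1/2}\nabla v\|_\Omega^2.$$

Inserting these bounds, (3.4) and (3.8) into (3.5) gives

$$(1-L/\lambda_1)\,\|\kappa^{1/2}\nabla v\|_\Omega\lesssim\eta+\mathrm{osc}+\gamma_1+\gamma_2.$$

By (3.4) and the triangle inequality, the same right-hand side controls $\|u-u_h^*\|_{\Omega_h}$ and $\|\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)\|_\Omega$. The latter controls $\|h_e^{-1/2}(\varphi-\varphi_h)\|_{\Gamma_h}$, by (3.2) applied to $u$. Finally, if $\widetilde u=u$ in the gap, the last term of (3.8) is zero. ∎

### Proof of Corollary 1

By (P) we may take $\widetilde u=u$ in the gap, so that $\gamma_1$ is the left-hand side of (3.1). Since $\nabla\cdot\boldsymbol q=\mathcal F(u)$,

$$\|h_T\nabla\cdot(\boldsymbol q-\boldsymbol q_h)\|_{\Omega_h}\le\eta+\mathrm{osc}+L\,\mathrm e_h.$$

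Theorem 1 now gives $\mathrm e_h\lesssim(1+K)(\eta+\mathrm{osc})+K\mathrm e_h$, and the last term is absorbed. ∎

In this case $v$ vanishes in the gap, so only the Lipschitz constant of $\mathcal F$ on $\Omega_h$ is used.

### Proof of Theorem 2

Throughout, $z:=u-u_h^*$.

**Bound for $\boldsymbol\rho$.** Let $p:=Q_{k+1}u+c$, where $Q_{k+1}$ is the averaged Taylor operator on $T$ and the constant $c$ gives $y:=p-u_h^*$ zero mean. By (A.1),

$$\|\nabla(u-p)\|_T=\big\|(I-Q_k)\big(\nabla u+P_V(\kappa^{-1}\boldsymbol q_h)\big)\big\|_T\lesssim E_T.$$

Testing (2.3) with $y$ and using (2.1),

$$\|\kappa^{1/2}\nabla y\|_T^2=\big(\kappa\nabla(p-u)-(\boldsymbol q-\boldsymbol q_h),\nabla y\big)_T-(\mathcal F(u_h)-\mathcal F(u_h^*),y)_T\lesssim E_T\|\nabla y\|_T.$$

Since $z=(u-p)+y$ and $\boldsymbol\rho=-\kappa^{1/2}\nabla z-\kappa^{-1/2}(\boldsymbol q-\boldsymbol q_h)$, we conclude that

$$\|\nabla z\|_T+\|\boldsymbol\rho\|_T\lesssim E_T. \tag{3.9}$$

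**Bound for $[\![u_h^*]\!]$ and $\varphi_h-u_h^*$.** Let $e$ be any face of $T$, with opposite vertex $\boldsymbol a$ at height $h_e^\perp$, and let $P_e$ denote the mean over $e$. On $T$, the field $\boldsymbol v:=(\boldsymbol x-\boldsymbol a)/h_e^\perp$ satisfies $|\boldsymbol v|\lesssim1$. Its normal component is one on $e$ and zero on the other faces. Its divergence is constant, so $u_h$ may be replaced by $u_h^*$ when (2.2a) is tested with it. Integration by parts gives

$$\int_e(\widehat u_h-u_h^*)=-(\kappa^{-1/2}\boldsymbol\rho,\boldsymbol v)_T,\qquad\text{so}\qquad\|P_e(\widehat u_h-u_h^*)\|_e\lesssim h_e^{1/2}\|\boldsymbol\rho\|_T.$$

The number $c_e:=P_e(u-\widehat u_h)$ is the same from both sides of $e$. By (2.1) and (3.9),

$$\big\|z|_T-c_e\big\|_e\le\|z-P_ez\|_e+\|P_e(\widehat u_h-u_h^*)\|_e\lesssim h_e^{1/2}E_T. \tag{3.10}$$

On an interior face, $[\![u_h^*]\!]=-[\![z-c_e]\!]$. On a boundary face, (2.2c) gives $c_e=P_e(\varphi-\varphi_h)$, so

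$$\varphi_h-u_h^*=(z-c_e)-(I-P_e)(\varphi-\varphi_h).$$

Both estimates therefore follow from (3.10).

**Bound for $r$ and $[\![\boldsymbol q_h]\!]$.** For $y\in H^1_0(\Omega_h)$, integration by parts, (1.1) and $Lh\le1$ give

$$(r,y)_{\mathcal T_h}+\sum_{e\in\mathcal E_h^\circ}\langle[\![\boldsymbol q_h]\!],y\rangle_e=(P_W\mathcal F(u_h^*)-\mathcal F(u),y)_{\mathcal T_h}-(\boldsymbol q-\boldsymbol q_h,\nabla y)_{\mathcal T_h}\lesssim\sum_TD_T\|y\|_{*,T}.$$

Taking $y$ from (A.2) yields $h_T\|r\|_T\lesssim D_T$. Taking $y$ from (A.3), with $j=[\![\boldsymbol q_h]\!]$, then yields

$$h_e^{1/2}\|[\![\boldsymbol q_h]\!]\|_e\lesssim\sum_{T=T^\pm}\big(D_T+h_T\|r\|_T\big)\lesssim D_{T^+}+D_{T^-}.\qquad∎$$

**Remark 1 (Choice of $\widetilde u$).** Suppose that $d=2$, that $g$, $\kappa$ and $l$ are Lipschitz, and that on each boundary edge $l$ is comparable to the distance to the endpoints. Let $I_h$ be Lagrange interpolation of degree $k+1$ on $\Gamma_h$. An explicit admissible choice in the gap is

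$$\widetilde u(\boldsymbol x+s\boldsymbol n)=g(\overline{\boldsymbol x})+\int_s^{l(\boldsymbol x)}(\kappa^{-1}\boldsymbol q_h)(\boldsymbol x+t\boldsymbol n)\cdot\boldsymbol n\,dt+\Big(1-\frac s{l(\boldsymbol x)}\Big)(I_h\varphi_h-\varphi_h)(\boldsymbol x).$$

Theorem 2 concerns $\eta$ only. We claim no efficiency estimate for $\gamma_1$ and $\gamma_2$.

**Remark 2 (Solvability of the post processing).** With the mean value condition, (2.3) has one more equation than unknowns, so it may have no solution for nonlinear $\mathcal F$. One can instead impose (2.3) only for $w$ of zero mean. That problem is strongly monotone, and hence uniquely solvable, when $Lh^2$ is small.

Our proofs cover this variant. The proof of Theorem 2 is unchanged. The identity in (3.7) gains the term $(P_0(\mathcal F(u_h^*)-\mathcal F(u_h)),v_h)_{\mathcal T_h}$. Since $\|v_h\|_{\Omega_h}\lesssim\|\nabla v\|_\Omega$, Theorem 1 and Corollary 1 hold with $\|P_0(\mathcal F(u_h^*)-\mathcal F(u_h))\|_{\Omega_h}$ added to $\mathrm{osc}$.

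## Appendix A. Auxiliary estimates

**Averaging.** Let $z$ be a piecewise polynomial of degree at most $m$, with $1\le m\le k+1$. Define the continuous piecewise polynomial $\mathcal Az$ at the Lagrange nodes of degree $m$ as follows. It is zero at nodes on $\Gamma_h$, and it is the average of the values of $z$ at every other node. We extend it by zero to $\Omega$.

**Lemma A1** (cf. [6, 7]). *The averaging operator satisfies*

$$\|z-\mathcal Az\|_*^2\lesssim\sum_{e\in\mathcal E_h^\circ}h_e^{-1}\|[\![z]\!]\|_e^2+\sum_{e\in\mathcal E_h^\partial}h_e^{-1}\|z\|_e^2.$$

*Proof.* Write $[\![z]\!]:=z$ on boundary faces, and let $\boldsymbol a$ be a node of $T$. Starting from $T$ and crossing boundedly many faces that contain $\boldsymbol a$, we reach every element containing $\boldsymbol a$ if $\boldsymbol a\notin\Gamma_h$, and a boundary face containing $\boldsymbol a$ otherwise. Hence $|(z|_T-\mathcal Az)(\boldsymbol a)|$ is at most the sum of $|[\![z]\!](\boldsymbol a)|$ over these faces, whose diameters are comparable to $h_T$. By scaling,

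$$\|z-\mathcal Az\|_{*,T}^2\lesssim h_T^{d-2}\sum_{\boldsymbol a}|(z|_T-\mathcal Az)(\boldsymbol a)|^2,\qquad h_e^{d-2}|[\![z]\!](\boldsymbol a)|^2\lesssim h_e^{-1}\|[\![z]\!]\|_e^2.$$

Summing over $T$ proves the claim. ∎

**Averaged Taylor polynomials** [1, Section 4.1]. The Taylor polynomial of degree $m$, averaged over the inscribed ball of $T$, defines a linear projection $Q_m$ onto $\mathbb P_m(T)$. It satisfies

$$\|Q_kv\|_T\lesssim\|v\|_T\quad\forall v\in L^2(T),\qquad\nabla Q_{k+1}v=Q_k\nabla v\quad\forall v\in H^1(T). \tag{A.1}$$

**Bubble functions** [10]. For $r\in\mathbb P_k(T)$ there is $y\in H^1_0(T)$ with

$$\|r\|_T^2\lesssim(r,y)_T,\qquad\|y\|_{*,T}\lesssim h_T^{-1}\|r\|_T. \tag{A.2}$$

For $j\in\mathbb P_k(e)$, where $e$ is shared by $T^+$ and $T^-$, there is $y\in H^1_0(T^+\cup e\cup T^-)$ with

$$\|j\|_e^2\lesssim\langle j,y\rangle_e,\qquad\|y\|_{*,T^\pm}\lesssim h_e^{-1/2}\|j\|_e. \tag{A.3}$$

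## Appendix B. Counterexamples to the original estimates

All three examples satisfy (P).

**Example 1 (A source in the gap).** Let $\Omega=(0,1)^2$, $\kappa=1$ and $g=0$. Take any mesh of $\Omega_h=(0,1)\times(0,b)$, where $b=1-\epsilon$ and $0<\epsilon<1/4$. The normal paths fill the gap.

In $\Omega_h$, let $u$ be harmonic with boundary values $x_1(1-x_1)x_2$. These values are continuous and piecewise quadratic, and $u\in H^2(\Omega_h)$ by convexity. In the gap, set

$$u(x_1,b+s):=\chi(s)\big(3u(x_1,b-s)-2u(x_1,b-2s)\big),$$

where $\chi$ is smooth, equal to one near $0$ and zero near $\epsilon$. Values and normal derivatives match at $s=0$, so $u\in H^2(\Omega)\cap H^1_0(\Omega)$.

Then $u$ solves (1.1) with the fixed source $\mathcal F:=-\Delta u$, which vanishes in $\Omega_h$. The discrete equations are solved by zero, and therefore

$$\eta=\mathrm{osc}=0,\qquad \mathrm e_h\ge\|u\|_{\Omega_h}>0.$$

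Here $L=0$, and both $h$ and $R$ can be arbitrarily small. This contradicts [8, Theorem 3]. Bending the top of $\Omega$ slightly outwards and extending $u$ by zero gives the same example on a curved domain.

**Example 2 (A variable coefficient).** Let $\Omega=\Omega_h$ and $k\ge2$, with the origin inside an element $T$. Choose a smooth $\psi\ne0$ such that $\psi(|\boldsymbol x|)$ is supported in an annulus inside $T$ and is orthogonal to $\mathbb P_{k-1}(T)$. Scale it so that $|\psi'(t)|\le t/2$. Set

$$u=\tfrac12|\boldsymbol x|^2+\psi(|\boldsymbol x|),\qquad\kappa=\frac{|\boldsymbol x|}{|\boldsymbol x|+\psi'(|\boldsymbol x|)}\in[\tfrac23,2],\qquad\mathcal F=-d,\qquad g=u|_\Gamma.$$

Then $\boldsymbol q=-\boldsymbol x$. The scheme is solved by $\boldsymbol q_h=\boldsymbol q$ and $u_h=\widehat u_h=\frac12|\boldsymbol x|^2$, because the left side of (2.2a) reduces to $(\psi(|\boldsymbol x|),\nabla\cdot\boldsymbol v)_T=0$. The error $z=u-u_h^*$ vanishes outside $T$. On $T$ it has zero mean, and it is nonzero because $u$ is not a polynomial.

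**Example 3 (A source depending on $u$).** Let $\Omega=\Omega_h=T$ be an equilateral triangle centered at the origin, and let $k=1$ and $\kappa=\tau=1$. Fix $L>0$, take $h$ small, and set

$$u=x_1x_2,\qquad g=u|_\Gamma,\qquad F(\boldsymbol x,s)=L(s-x_1x_2).$$

Define $u_h\in\operatorname{span}\{x_1,x_2\}$ by

$$\langle u_h-u,w\rangle_{\partial T}=L(u_h-u,w)_T\qquad\forall w\in\operatorname{span}\{x_1,x_2\}.$$

This system is positive definite for small $Lh$. By symmetry, $u$ and $u_h$ have zero mean on $T$ and on $\partial T$, so the equation also holds for $w=1$. Hence (2.2) is solved by $\boldsymbol q_h=\boldsymbol q$, this $u_h$, and the $L^2$ projection $\widehat u_h$ of $u$.

For $z=u-u_h^*\in\mathbb P_2(T)$, equation (2.3) becomes

$$(\nabla z,\nabla w)_T+L(z,w)_T=L(u-u_h,w)_T\qquad\forall w\in\mathbb P_2(T).$$

Its unique solution is nonzero, since $u\ne u_h$. Taking $w=1$ shows that it has zero mean, so $P_0u_h^*=P_0u_h$. Moreover, $\mathrm{osc}_T\le Lh\|z\|_T$.

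**Consequences of Examples 2 and 3.** In both cases $\boldsymbol q_h=\boldsymbol q$ and $\varphi_h=\varphi$, while $\|\boldsymbol\rho\|_T=\|\kappa^{1/2}\nabla z\|_T>0$. The first estimate of [8, Theorem 4] therefore fails for every constant. Furthermore, by (2.1),

$$\mathrm e_h+\mathrm{osc}\lesssim\|z\|_T\lesssim h\,\eta_T.$$

Thus the combined efficiency bound also fails for any constant depending only on $k$, $\tau$, $L$, the bounds on $\kappa$ and the shape regularity. Only the first term of $\theta_T$ is nonzero in Example 2, and only the second in Example 3, so neither can be deleted from Theorem 2.
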